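\documentclass[twocolumn,amsmath,amssymb,aps,pra]{revtex4-2}

\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\newcommand{\ef}{E_{\rm F}}
\newcommand{\kf}{k_{\rm F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sz}{\mathcal{S}_z}
\newcommand{\Sx}{\mathcal{S}_x}
\newcommand{\Dc}{\Delta_0^{(\mathrm{c})}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Exact bounds on the magnetization of a Rabi-driven Fermi polaron\\ at arbitrary drive strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the thermalized steady state of a mobile impurity that is driven between two spin states, one of which interacts with a Fermi gas. Exact results for its magnetization have been confined to the limits of weak and strong drive. We prove bounds that hold for every Rabi coupling $\Omega_0$, detuning, interaction strength and temperature. At zero temperature, the ratio of the spin populations differs from the weak-drive formula by at most a factor of the polaron residue $Z_0$, and the magnetization changes sign within $(1-Z_0)\Omega_0/2$ of the polaron energy. Both bounds are optimal given only $Z_0$. They explain why the weak-drive formula survives at intermediate drive, without any assumption about the polaron's excitation spectrum. At finite temperature, the role of $Z_0$ passes to the fidelity between the two undriven thermal states. We also prove that the centroid of the steady-state spectrum equals the undriven impurity free energy at every drive strength. Finally, within quasiparticle theory, we derive the leading correction to the weak-drive limit. It contains a term $\Omega_0^2\ln\Omega_0$ whose coefficient is fixed by the residue, the effective mass and the size of the dressing cloud.
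\end{abstract}

\maketitle

\section{Introduction}

An impurity in a Fermi sea is one of the simplest systems in which the formation of a quasiparticle can be followed quantitatively, and it is realized in both atomic gases and doped semiconductors~\cite{Massignan2014,Sidler2017}. When two internal states of the impurity are coupled by a continuous drive, the resulting Fermi polaron becomes a mobile version of the dissipative two-state system~\cite{Leggett1987}. Its Rabi oscillations are a standard probe of quasiparticle properties~\cite{Kohstall2012,Scazza2017,Adlong2020,Rautenberg2026}.

More recently, attention has turned to the steady state. Vivanco \textit{et al.}~\cite{Vivanco2025} measured the long-time magnetization as a function of detuning. They found a two-level line shape whose zero crossing stays near the polaron energy until the Rabi coupling exceeds the Fermi energy $\ef$. Mulkerin, Levinsen and Parish~\cite{Mulkerin2024} derived exact expressions for this magnetization in the weak- and strong-drive limits, and treated the region between them in the ladder approximation (see also Ref.~\cite{Hu2023}). They observed that the weak-drive expressions remain accurate even at $\Omega_0=2\ef$, and suggested that this reflects the ``dark continuum'' above the polaron peak~\cite{Goulko2016}. At finite temperature, Huang \textit{et al.}~\cite{Huang2026} have related the weak-drive zero crossing exactly to the linear-response spectrum, which amounts to identifying it with the impurity free energy~\cite{Liu2020,Crooks2026}. To our knowledge, no result for the magnetization has a controlled error at intermediate drive, where many of the measurements are made.

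In this paper, we remove the restriction on the drive strength. We show that the free energy of the driven impurity always lies between those of two free spins, and that a spin-resolved version of the Gibbs variational principle turns this into bounds on the magnetization itself. At zero temperature, the weak-drive formula thereby acquires an error bar that is uniform in $\Omega_0$ and depends only on the polaron residue. At any temperature, we bound the drive-induced shift of the zero crossing, and we give a sum rule that has no such shift. These results are proved without approximation. We then use Landau's quasiparticle theory to carry the weak-drive expansion one order beyond Ref.~\cite{Mulkerin2024}.

Section~\ref{sec:model} sets up the model and the undriven quantities that enter our results. The bounds and the sum rule are given in Sec.~\ref{sec:exact}, and the weak-drive expansion in Sec.~\ref{sec:weak}. We conclude in Sec.~\ref{sec:conc}. The longer derivations are collected in the appendices.

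\section{Model and formalism}
\label{sec:model}

We use the model of Ref.~\cite{Mulkerin2024}, with $\hbar$, $k_B$ and the volume set to 1. For a single impurity, the Hilbert space is the product of the spin space and a space $\mathcal{H}$ that describes the medium and the impurity's motion. In the $\up$-$\down$ basis, the rotating-frame Hamiltonian reads
\begin{align}\label{eq:H}
\hat H=\begin{pmatrix}\hat H_\up & \Omega_0/2\\ \Omega_0/2 & \hat H_\down+\Delta_0\end{pmatrix},
\end{align}
with Rabi coupling $\Omega_0>0$ and detuning $\Delta_0$. For the Fermi polaron,
\begin{subequations}
\begin{align}
\hat H_\down&=\sum_{\bf k}\left[\epsilon_{\bf k}\hat c^\dagger_{\bf k}\hat c_{\bf k}+(\epsilon_{\bf k}-\mu)\hat f^\dagger_{\bf k}\hat f_{\bf k}\right]+{\rm const},\\
\hat H_\up&=\hat H_\down+g\sum_{{\bf k}{\bf k}'{\bf q}}\hat c^\dagger_{\bf k}\hat c_{{\bf k}+{\bf q}}\hat f^\dagger_{{\bf k}'}\hat f_{{\bf k}'-{\bf q}}.
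\end{align}
\end{subequations}
Here $\hat c^\dagger_{\bf k}$ and $\hat f^\dagger_{\bf k}$ create the impurity and a medium fermion, $\epsilon_{\bf k}=k^2/2m$, and $g$ is the bare contact coupling. The medium has chemical potential $\mu$, density $n=\kf^3/6\pi^2$ and Fermi energy $\ef=\kf^2/2m$.

We work in a periodic box with a momentum cutoff, so that $\mathcal{H}$ is finite dimensional. Neither the volume nor the cutoff appears in our inequalities, which therefore carry over to the thermodynamic and zero-range limits whenever the quantities in them converge. In fact, the bounds and the sum rule of Sec.~\ref{sec:exact} use only the structure of Eq.~\eqref{eq:H}. They hold for any medium, dimension and mass ratio, and also when the $\down$ state interacts.

As in Refs.~\cite{Mulkerin2024,Huang2026}, we take the steady state to be the thermal state of $\hat H$ at temperature $T=1/\beta$. Choosing the constant in $\hat H_\down$ so that $\Tr e^{-\beta\hat H_\down}=1$, the impurity free energies with and without the drive are
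\begin{align}
\F=-T\ln\Tr e^{-\beta\hat H},\qquad \F_\up=-T\ln\Tr e^{-\beta\hat H_\up}.
\end{align}
The steady state is $\hat\rho=e^{-\beta(\hat H-\F)}$, and the reduced state of the spin is
\begin{align}
R=\Tr_{\mathcal H}\hat\rho=\begin{pmatrix}N_\up&\Sx/2\\ \Sx/2&N_\down\end{pmatrix}.
\end{align}
This matrix is real because $\Tr(\hat\rho[\hat H,\sigma_z])=0$. The magnetization is $\Sz=N_\up-N_\down=1-2\,\partial\F/\partial\Delta_0$, and we write $\Dc$ for the detuning at which it changes sign.

\subsection{Residue at finite temperature}

Besides $\F_\up$, we need one property of the undriven system. Let $\hat\rho_\sigma$ be the normalized thermal state of $\hat H_\sigma$, and define the Uhlmann fidelity~\cite{Uhlmann1976}
\begin{align}\label{eq:fid}
\Z=\left(\Tr\left|\hat\rho_\up^{1/2}\hat\rho_\down^{1/2}\right|\right)^2\le1.
\end{align}
Suppose that $\hat H_\up$ and $\hat H_\down$ have unique ground states $\ket{\psi}$ and $\ket{\phi}$. As $T\to0$ in the box, $\F_\up$ then becomes the polaron energy $\E_0$, and $\Z$ becomes the residue $Z_0=|\langle\phi|\psi\rangle|^2$. Unlike the residue, $\Z$ remains well defined when there is no quasiparticle peak.

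Any lower estimate of $\Z$ may be used in our bounds, and one is available from linear response. In terms of the eigenstates $\ket{i}$ of $\hat H_\up$ and $\ket{j}$ of $\hat H_\down$, the injection spectrum is $I(\omega)=\sum_{ij}e^{-\beta E_j}|\langle i|j\rangle|^2\delta(\omega-E_i+E_j)$. It gives $e^{-\beta\F_\up}=\int d\omega\,e^{-\beta\omega}I(\omega)$~\cite{Liu2020}, and removing the modulus in Eq.~\eqref{eq:fid} gives
\begin{align}\label{eq:Zlow}
\Z\ge e^{\beta\F_\up}\left[\int d\omega\,e^{-\beta\omega/2}I(\omega)\right]^2.
\end{align}

\subsection{Free-spin reference}

We compare the impurity with a free spin whose $\up$ level lies at $\F_\up$:
\begin{align}
h=\begin{pmatrix}\F_\up&\Omega_0/2\\ \Omega_0/2&\Delta_0\end{pmatrix},\qquad R_0=\frac{e^{-\beta h}}{\Tr e^{-\beta h}}.
\end{align}
Its free energy is $\F_\up+\Phi(\delta,\Omega_0)$, where $\delta=\Delta_0-\F_\up$ and
\begin{align}
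\Phi(\delta,\Omega_0)=\frac\delta2-T\ln\left[2\cosh\left(\frac\beta2\sqrt{\delta^2+\Omega_0^2}\right)\right].
\end{align}
We also introduce the dressed coupling and the two level splittings,
\begin{align}
\Omega=\sqrt{\Z}\,\Omega_0,\quad W=\sqrt{\delta^2+\Omega^2},\quad W_0=\sqrt{\delta^2+\Omega_0^2}.
\end{align}
At $T=0$, the weak-drive results of Ref.~\cite{Mulkerin2024} are the ground-state energy $\E\simeq\E_0+(\delta-W)/2$ and the magnetizations $\Sz\simeq\delta/W$ and $\Sx\simeq-\sqrt{Z_0}\,\Omega/W$.

\section{Exact thermodynamic properties at arbitrary drive}
\label{sec:exact}

Our results follow from two inequalities, valid for all $\Omega_0$, $\Delta_0$ and $T$. The first is an upper bound on the free energy:
\begin{align}\label{eq:upper}
\F\le\F_\up+\Phi(\delta,\Omega).
\end{align}
At $T=0$, this is the variational energy of a superposition of $\ket{\up}\ket{\psi}$ and $\ket{\down}\ket{\phi}$, an ansatz familiar from the spin-boson model~\cite{Silbey1984}. The extension to $T>0$ is proved in Appendix~\ref{app:upper}.

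The second is a lower bound that holds for each spin component separately:
\begin{align}\label{eq:lower}
N_\sigma\F\ge\left[R\,(h+T\ln R)\right]_{\sigma\sigma},\qquad\sigma=\up,\down.
\end{align}
It is proved in Appendix~\ref{app:lower}, and it is an equality for a free spin. Summing over $\sigma$ gives
\begin{align}\label{eq:relent}
\F\ge\F_\up+\Phi(\delta,\Omega_0)+TD(R\|R_0),
\end{align}
where $D(R\|R_0)=\Tr R(\ln R-\ln R_0)\ge0$ is the relative entropy. The free energy is therefore enclosed by those of two free spins,
\begin{align}\label{eq:sandwich}
\Phi(\delta,\Omega_0)\le\F-\F_\up\le\Phi(\delta,\sqrt{\Z}\,\Omega_0).
\end{align}
By itself, Eq.~\eqref{eq:sandwich} constrains the magnetization only to order $\sqrt{1-\Z}$. The spin resolution in Eq.~\eqref{eq:lower} is what yields bounds of order $1-\Z$.

\subsection{Zero temperature}
\label{sec:zeroT}

We assume $Z_0>0$ and let $T\to0$, so that $\F\to\E$. Equation~\eqref{eq:lower} becomes
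\begin{subequations}\label{eq:T0}
\begin{align}
N_\up(\E_0-\E)&\le-\Omega_0\Sx/4,\\
N_\down(\Delta_0-\E)&\le-\Omega_0\Sx/4,
\end{align}
\end{subequations}
while Eq.~\eqref{eq:upper} becomes
\begin{align}\label{eq:T0var}
\E_0-\E\ge\frac{W-\delta}2,\qquad\Delta_0-\E\ge\frac{W+\delta}2.
\end{align}
Positivity of $R$ requires $|\Sx|\le2\sqrt{N_\up N_\down}$. Both right-hand sides in Eq.~\eqref{eq:T0var} are positive, so neither population can vanish, and Eq.~\eqref{eq:T0} gives
\begin{align}\label{eq:window}
\frac{2(\Delta_0-\E)}{\Omega_0}\le\sqrt{\frac{N_\up}{N_\down}}\le\frac{\Omega_0}{2(\E_0-\E)}.
\end{align}
Inserting Eq.~\eqref{eq:T0var} and using $W^2-\delta^2=Z_0\Omega_0^2$, we arrive at our central result:
\begin{align}\label{eq:main}
Z_0\,\frac{W+\delta}{W-\delta}\;\le\;\frac{N_\up}{N_\down}\;\le\;\frac1{Z_0}\,\frac{W+\delta}{W-\delta}.
\end{align}
The fraction $(W+\delta)/(W-\delta)$ is the weak-drive population ratio. It is thus correct to within a factor $Z_0$ at every detuning and every drive strength.

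Since $\Sz=\tanh[\frac12\ln(N_\up/N_\down)]$, and $|\tanh(a+2b)-\tanh a|\le2\tanh|b|$, Eq.~\eqref{eq:main} implies
\begin{align}\label{eq:Szbound}
\left|\Sz-\frac\delta W\right|\le2\,\frac{1-\sqrt{Z_0}}{1+\sqrt{Z_0}}.
\end{align}
It also forces $\Sz$ to have the sign of $\delta$ whenever $W+|\delta|>\Omega_0$. Hence
\begin{align}\label{eq:crossT0}
\left|\Dc-\E_0\right|\le\frac{1-Z_0}2\,\Omega_0.
\end{align}
Appendix~\ref{app:optimal} shows that Eqs.~\eqref{eq:main} and \eqref{eq:crossT0} cannot be improved for any $0<Z_0<1$ without further information about the medium.

For the in-plane magnetization, adding the two lines of Eq.~\eqref{eq:T0} and using Eq.~\eqref{eq:T0var} gives $\Omega_0|\Sx|\ge W-\delta\,\Sz\ge\Omega\sqrt{1-\Sz^2}$. Therefore
\begin{align}
Z_0(1-\Sz^2)\le\Sx^2\le1-\Sz^2 ,
\end{align}
and the spin always lies between the weak-drive ellipse and the unit circle.

To illustrate, we take the estimate $Z_0\simeq0.78$ at unitarity~\cite{Mulkerin2024}. The weak-drive formula then gives each spin population to within $0.07$, however strong the drive, and the zero crossing lies within $0.11\,\Omega_0$ of the polaron energy. The survival of the weak-drive formula is thus guaranteed by the large residue alone, whether or not the continuum is dark. This does not conflict with the strong-drive limit $\Dc\to0$~\cite{Mulkerin2024}, because the width of the line also grows as $\Omega_0$.

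\subsection{Strong Rabi drive}

Any variational energy below $\E_0$ and $\Delta_0$ can replace $\E$ in Eq.~\eqref{eq:window}, and a better energy narrows the window. A natural choice is to keep the $\down$ component proportional to $\ket{\phi}$ and leave the $\up$ component unrestricted. The lowest energy $\E_*<\E_0$ in this subspace solves
\begin{align}
\E_*=\Delta_0+\frac{\Omega_0^2}4G_0(\E_*),
\end{align}
where $G_0(\omega)=\bra{\phi}(\omega-\hat H_\up)^{-1}\ket{\phi}=[\omega-\Sigma_0(\omega)]^{-1}$ is the exact undriven Green's function. The ratio of the two ends of Eq.~\eqref{eq:window} is then
\begin{align}
(\E_*-\E_0)G_0(\E_*)=\int d\omega\,I(\omega)\frac{\E_0-\E_*}{\omega-\E_*}.
\end{align}
This is at least $Z_0$, and it tends to 1 as $\Omega_0\to\infty$ at fixed $\Delta_0$. The window therefore closes at strong drive.

Moreover, $\Sz>0$ whenever $\Delta_0-\E_*=\Omega_0^2|G_0(\E_*)|/4$ exceeds $\Omega_0/2$. This quantity increases with $\Delta_0$, so
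\begin{align}
\Dc\le\Sigma_0(\omega_*),\qquad\omega_*-\Sigma_0(\omega_*)=-\frac{\Omega_0}2,
\end{align}
with $\omega_*$ the root below $\E_0$. At unitarity, the large-$|\omega|$ form $\Sigma_0\simeq-4\pi n/(m^{3/2}\sqrt{-\omega})$ turns the right-hand side into $-4\sqrt2\pi n/(m^{3/2}\sqrt{\Omega_0})$. This is consistent with the asymptote $\Dc\simeq-16\pi n/(m^{3/2}\sqrt{\Omega_0})$ of Ref.~\cite{Mulkerin2024}, and it has the same power law.

\subsection{Finite temperature}

At the zero crossing, $R=(1+\Sx\sigma_x)/2$, and both diagonal elements of $R\ln R$ equal $\frac12\Tr R\ln R$. The two inequalities in Eq.~\eqref{eq:lower} then combine into
\begin{align}
\F&\ge\max(\F_\up,\Dc)+\frac{\Omega_0}2\Sx+T\Tr R\ln R\nonumber\\
&\ge\max(\F_\up,\Dc)-T\ln\left[2\cosh(\beta\Omega_0/2)\right].
\end{align}
The second line is the minimum over $\Sx$. Comparing with Eq.~\eqref{eq:upper}, we find that at the zero crossing
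\begin{align}\label{eq:implicit}
|\delta|\le2T\ln\frac{\cosh(\beta\Omega_0/2)}{\cosh(\beta W/2)},
\end{align}
which reduces to Eq.~\eqref{eq:crossT0} as $T\to0$. Since $W\ge\sqrt\Z\,\Omega_0$ and $\ln\cosh$ is convex, an explicit consequence is
\begin{align}\label{eq:crossT}
\left|\Dc-\F_\up\right|\le\left(1-\sqrt\Z\right)\Omega_0\tanh\frac{\beta\Omega_0}2.
\end{align}
For $\Omega_0\to0$, this recovers the identification of the zero crossing with the free energy~\cite{Huang2026,Crooks2026}. At finite drive, it bounds the systematic error of that measurement, even with $\Z$ replaced by zero.

At a general detuning, we can bound the whole spin vector $\boldsymbol{\mathcal S}=(\Sx,\Sz)$. Let $\boldsymbol{\mathcal S}_0=(-\Omega_0,\delta)\,t/W_0$ be its value in the state $R_0$, where $t=\tanh(\beta W_0/2)$. Convexity of $\ln\cosh$ gives
\begin{align}\label{eq:gap}
\Phi(\delta,\Omega)-\Phi(\delta,\Omega_0)\le\frac t2(W_0-W)\le\frac{(1-\Z)\Omega_0^2}{4|\delta|}.
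\end{align}
By Eqs.~\eqref{eq:upper} and \eqref{eq:relent}, the left-hand side is at least $TD(R\|R_0)$. This in turn is at least $W_0|\boldsymbol{\mathcal S}-\boldsymbol{\mathcal S}_0|^2/4t$ (Appendix~\ref{app:slope}). Hence, at all temperatures,
\begin{align}\label{eq:bloch}
|\boldsymbol{\mathcal S}-\boldsymbol{\mathcal S}_0|\le|\boldsymbol{\mathcal S}_0|\sqrt{2\left(1-W/W_0\right)}.
\end{align}
This bound is of order $\sqrt{1-\Z}$, and we do not claim that it is optimal.

\subsection{Sum rule and slope}

Although the zero crossing moves with the drive, there is a feature of the line that does not. Let $\Sz^{(0)}=t\delta/W_0$ be the free-spin magnetization. The difference $\Sz-\Sz^{(0)}$ is the derivative with respect to $\Delta_0$ of $-2[\F-\F_\up-\Phi(\delta,\Omega_0)]$. By Eqs.~\eqref{eq:sandwich} and \eqref{eq:gap}, the bracket lies between zero and $(1-\Z)\Omega_0^2/4|\delta|$. For a scan from $\delta_1$ to $\delta_2$, we thus have
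\begin{align}\label{eq:finitescan}
\left|\int_{\delta_1}^{\delta_2}d\delta\,\left[\Sz-\Sz^{(0)}\right]\right|\le\frac{(1-\Z)\Omega_0^2}{2\min(|\delta_1|,|\delta_2|)}.
\end{align}
The free-spin curve is odd in $\delta$. Extending the scan to infinity therefore gives the equal-area rule $\int_{-\infty}^0d\delta\,N_\up=\int_0^\infty d\delta\,N_\down$. In terms of the susceptibility $\chi=\partial\Sz/\partial\Delta_0$, it reads
\begin{align}\label{eq:sumrule}
\frac12\int_{-\infty}^\infty d\Delta_0\,\Delta_0\,\chi(\Delta_0)=\F_\up .
\end{align}

We can view $\chi/2$ as a probability distribution over detunings. Its median is the zero crossing, which depends on the drive. Its mean is exactly the undriven free energy, for every $\Omega_0$ and $T$. A strongly driven impurity can therefore be used to measure $\F_\up$. Conversely, once the zero crossing has left $\F_\up$, the line must be skewed. The symmetric curve onto which the spectra of Ref.~\cite{Vivanco2025} collapse cannot then be exact.

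The slope of the line is also bounded. We show in Appendix~\ref{app:slope} that
\begin{align}\label{eq:slope}
\chi\ge\frac{(1-\Sz^2)^{3/2}}{\Omega_0}\tanh\frac{\beta\Omega_0}{2\sqrt{1-\Sz^2}}.
\end{align}
At the zero crossing, the right-hand side is the slope of a free spin, which was used as a thermometer in Ref.~\cite{Vivanco2025}. For a thermalized single impurity, such a fit can only underestimate the temperature. Integrating Eq.~\eqref{eq:slope} and letting $T\to0$ gives
\begin{align}
|\Sz|\ge\frac{|\Delta_0-\Dc|}{\sqrt{(\Delta_0-\Dc)^2+\Omega_0^2}},
\end{align}
so the collapse curve of Ref.~\cite{Vivanco2025} is an exact lower envelope for $|\Sz|$.

\section{Leading correction at weak Rabi drive}
\label{sec:weak}

We now determine how the three-dimensional Fermi polaron first departs from the weak-drive formula, for $T=0$ and $|\delta|\lesssim\Omega_0\ll\ef$. Unlike the bounds above, this section relies on Landau's quasiparticle theory. We assume a stable polaron with $Z_0>0$ and effective mass $m^*$, whose only low-lying excitations are particle-hole pairs. This excludes the polaron-molecule transition and the region beyond it, but it does not require weak interactions.

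The polaron scatters slow pairs with an amplitude set by the number of fermions in its dressing cloud, $\N=-\partial\E_0/\partial\mu$~\cite{Bruun2008}. As a result, the incoherent parts of the ejection and injection spectra start with a step (Appendix~\ref{app:weak}):
\begin{align}\label{eq:plateau}
I_{\rm ej}(0^+)=\frac{Z_0\N^2}{4\ef}c_2,\qquad I_{\rm inj}(0^+)=\frac{Z_0\N^2}{4\ef}c_3.
\end{align}
The argument is the excitation energy of the final state. With $r=m/m^*$ and $A=r+(1-r)x$, the coefficients $c_j=\int_0^1dx\,x/A^j$ are
\begin{align}
c_2=\frac{r-1-\ln r}{(1-r)^2},\qquad c_3=\frac1{2r},
\end{align}
and both equal $1/2$ when $m^*=m$. Each spectrum then defines an energy scale through
\begin{align}\label{eq:scale}
\int_{0^+}^\infty d\omega\,\frac{I_{\rm ej}(\omega)}{\omega+\eta}=I_{\rm ej}(0^+)\ln\frac{\omega_{\rm ej}}\eta+o(1)
\end{align}
as $\eta\to0$, and likewise for $\omega_{\rm inj}$.

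In terms of these undriven quantities, the ground-state energy is
\begin{align}\label{eq:Eweak}
\E={}&\E_0+\frac{\delta-W}2-\frac{\N^2\Omega^2}{16\ef}\Big[u^2c_2\ln\frac{\omega_{\rm ej}}W\nonumber\\
&+v^2c_3\ln\frac{\omega_{\rm inj}}W-\varphi(v^2)\Big]+o(\Omega^2).
\end{align}
Here $u^2=1-v^2=(1+\delta/W)/2$ is the weak-drive $\up$ fraction, and
\begin{align}\label{eq:phi}
\varphi(v^2)=\int_0^1\frac{x\,dx}{A^2}\left[B\ln B+v^2\frac{\ln A}A\right],
\end{align}
with $B=u^2+v^2/A$. The function $\varphi$ vanishes when $m^*=m$. The first two terms of Eq.~\eqref{eq:Eweak} are the result of Ref.~\cite{Mulkerin2024}, and we see that the next one is not analytic in the drive.

To obtain the magnetization, it is simplest to work at fixed $\Sz$. The energy $\E-\E_0-\delta N_\down$ is then a function $\mathcal G(\Sz)$, with $\delta=2\mathcal G'(\Sz)$. To the present order, $\mathcal G$ equals $-\frac12\Omega\sqrt{1-\Sz^2}$ plus the correction in Eq.~\eqref{eq:Eweak}, evaluated at $u^2=(1+\Sz)/2$ and $W=\Omega/\sqrt{1-\Sz^2}$. Differentiating at $\Sz=0$, we find
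\begin{subequations}\label{eq:weakobs}
\begin{align}
\Dc&\simeq\E_0+\frac{\N^2\Omega^2}{16\ef}\Big[c_3\ln\frac{\omega_{\rm inj}}\Omega-c_2\ln\frac{\omega_{\rm ej}}\Omega-\varphi'(\tfrac12)\Big],\label{eq:weakD}\\
\chi^{-1}&\simeq\Omega\left[1+\frac{b\,\N^2}{16}\frac\Omega\ef\right],\label{eq:weakchi}\\
\Sx&\simeq-\sqrt{Z_0}\left[1+\frac{(c_2+c_3)\N^2}8\frac\Omega\ef\ln\frac\ef\Omega\right],\label{eq:weakSx}
\end{align}
\end{subequations}
where the last line has logarithmic accuracy, and
\begin{align}
b=c_2+c_3+\tfrac12\varphi''(\tfrac12)=2\int_0^1dx\,\frac{x(1+A^2)}{A^3(1+A)}.
\end{align}
The scales $\omega_{\rm ej}$ and $\omega_{\rm inj}$ drop out of Eq.~\eqref{eq:weakchi}, so the correction to the slope is fixed by $Z_0$, $m^*$ and $\N$ alone.

At unitarity, $\N=-\E_0/\ef\simeq0.61$ and $m^*\simeq1.2m$~\cite{Combescot2008}. This gives $c_2\simeq0.564$, $c_3\simeq0.600$ and $b\simeq1.17$, so that $\chi^{-1}\simeq\Omega(1+0.027\,\Omega/\ef)$. In the zero crossing, the ejection and injection logarithms almost cancel, leaving a coefficient of only $8\times10^{-4}\,\Omega^2/\ef$. The logarithm is much larger in $\Sx$, where the two contributions add.

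\section{Concluding remarks}
\label{sec:conc}

We have extended the exact thermodynamics of the Rabi-driven Fermi polaron from the weak- and strong-drive limits to all drive strengths. At zero temperature, the residue controls the error of the two-level description uniformly in the drive, through the optimal bounds in Eqs.~\eqref{eq:main} and \eqref{eq:crossT0}. At finite temperature, the fidelity plays the same role, and the sum rule in Eq.~\eqref{eq:sumrule} yields the undriven free energy at any drive. Within quasiparticle theory, we have also obtained the first correction to the weak-drive limit.

These results concern a single impurity in equilibrium, and they say nothing about the time needed to reach it. It would be interesting to extend them to a finite impurity density, and to calculate $\Z$ for the unitary Fermi polaron beyond the estimate in Eq.~\eqref{eq:Zlow}. It also remains open whether Eq.~\eqref{eq:bloch} can be sharpened to order $1-\Z$ for $\Sz$ at all detunings.

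\appendix

\section{Upper bound on the free energy}
\label{app:upper}

We prove Eq.~\eqref{eq:upper} by constructing a trial state, writing $S(\cdot)$ for the von Neumann entropy. We use two standard results. First, $\hat\rho_\up$ and $\hat\rho_\down$ have purifications $\ket{\Psi_\up}$ and $\ket{\Psi_\down}$ in $\mathcal H\otimes\mathcal H'$ with $\langle\Psi_\down|\Psi_\up\rangle=\sqrt\Z$~\cite{Uhlmann1976}. Second, the conditional entropy $S(\tau_{12})-S(\tau_1)$ is concave in the bipartite state $\tau_{12}$~\cite{Lieb1973}.

Let $Q$ be any real $2\times2$ density matrix. On an auxiliary qubit, define the vectors $\ket{q_\sigma}=Q^{1/2}\ket{\sigma}$, which satisfy $\langle q_\sigma|q_{\sigma'}\rangle=Q_{\sigma\sigma'}$ and $\sum_\sigma\ket{q_\sigma}\bra{q_\sigma}=Q$. Consider the normalized state
\begin{align}
\ket{\Xi}=\sum_\sigma\ket{\sigma}\ket{q_\sigma}\ket{\Psi_\sigma},
\end{align}
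and let $\hat\rho'$ be its reduction to the spin and $\mathcal H$. The energy of $\hat\rho'$ is
\begin{align}\label{eq:trialE}
\Tr\hat\rho'\hat H={}&\sum_\sigma Q_{\sigma\sigma}\Tr\hat\rho_\sigma\hat H_\sigma+\Delta_0Q_{\down\down}\nonumber\\
&+\sqrt\Z\,\Omega_0Q_{\up\down}.
\end{align}

Since $\ket{\Xi}$ is pure, $\hat\rho'$ has the same entropy as the complementary reduced state,
\begin{align}
\tau=\sum_\sigma\ket{q_\sigma}\bra{q_\sigma}\otimes\Tr_{\mathcal H}\ket{\Psi_\sigma}\bra{\Psi_\sigma}.
\end{align}
This is a mixture, with weights $Q_{\sigma\sigma}$, of product states. In each of them the qubit is pure, so the entropy conditioned on the qubit is $S(\hat\rho_\sigma)$. The qubit marginal of $\tau$ is $Q$. Concavity therefore gives
\begin{align}\label{eq:trialS}
S(\hat\rho')=S(\tau)\ge S(Q)+\sum_\sigma Q_{\sigma\sigma}S(\hat\rho_\sigma).
\end{align}

The free energies of $\hat\rho_\up$ and $\hat\rho_\down$ are $\F_\up$ and zero. Inserting Eqs.~\eqref{eq:trialE} and \eqref{eq:trialS} into the Gibbs principle, $\F\le\Tr\hat\rho'\hat H-TS(\hat\rho')$, we obtain
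\begin{align}
\F\le\F_\up Q_{\up\up}+\Delta_0Q_{\down\down}+\Omega Q_{\up\down}-TS(Q).
\end{align}
The minimum over $Q$ is the free energy of a free spin with coupling $\Omega$, which is Eq.~\eqref{eq:upper}.

\section{Spin-resolved lower bound}
\label{app:lower}

Let $P_\sigma$ project onto spin $\sigma$, and let $\hat\rho_{\sigma\sigma}$ be the corresponding diagonal block of $\hat\rho$, whose trace is $N_\sigma$. We first show that
\begin{align}\label{eq:petz}
&\Tr\left[P_\sigma\hat\rho\ln\hat\rho\right]-\Tr\left[\hat\rho_{\sigma\sigma}\ln\hat\rho_{\sigma\sigma}\right]\nonumber\\
&\qquad\ge(R\ln R)_{\sigma\sigma}-N_\sigma\ln N_\sigma.
\end{align}
This is a case of Petz's monotonicity of quasi-entropies~\cite{Petz1986}. A related use of projectors underlies Kim's operator form of strong subadditivity~\cite{Kim2012}. We include Petz's argument for completeness.

Let $\hat\rho_d=\sum_\sigma P_\sigma\hat\rho P_\sigma$, with spin marginal $R_d={\rm diag}(N_\up,N_\down)$. On operators with the Hilbert-Schmidt inner product, define the positive maps $\mathcal D(X)=\hat\rho_dX\hat\rho^{-1}$ and $\mathcal D_s(x)=R_dxR^{-1}$, where $x$ is a $2\times2$ matrix. The map
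\begin{align}
J\left(xR^{1/2}\right)=(x\otimes1)\hat\rho^{1/2}
\end{align}
is an isometry, since both sides have squared norm $\Tr(x^\dagger xR)$. Furthermore, $J^\dagger\mathcal DJ=\mathcal D_s$, because both have the matrix element $\Tr(x^\dagger R_dy)$ between $xR^{1/2}$ and $yR^{1/2}$. The function $-\ln$ is operator convex, so the operator Jensen inequality gives $J^\dagger(-\ln\mathcal D)J\ge-\ln\mathcal D_s$. Taking the expectation value in the vector $P_\sigma R^{1/2}$ yields Eq.~\eqref{eq:petz}.

Next, we multiply the identity $\F=\hat H+T\ln\hat\rho$ from the left by $P_\up\hat\rho$ and take the trace:
\begin{align}\label{eq:balance}
N_\up\F=\Tr[\hat\rho_{\up\up}\hat H_\up]+\frac{\Omega_0}2R_{\up\down}+T\Tr[P_\up\hat\rho\ln\hat\rho].
\end{align}
The Gibbs principle for $\hat H_\up$, with the trial state $\hat\rho_{\up\up}/N_\up$, reads
\begin{align}\label{eq:gibbs}
\Tr[\hat\rho_{\up\up}\hat H_\up]+T\Tr[\hat\rho_{\up\up}\ln\hat\rho_{\up\up}]\ge N_\up(\F_\up+T\ln N_\up).
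\end{align}
Combining Eqs.~\eqref{eq:petz}--\eqref{eq:gibbs}, we find
\begin{align}
N_\up\F\ge N_\up\F_\up+\frac{\Omega_0}2R_{\up\down}+T(R\ln R)_{\up\up}.
\end{align}
This is Eq.~\eqref{eq:lower} for $\sigma=\up$. The $\down$ case is identical, with $\hat H_\down+\Delta_0$ in place of $\hat H_\up$ and $\Delta_0$ in place of $\F_\up$.

\section{Optimality at zero temperature}
\label{app:optimal}

Here we construct Hamiltonians of the form~\eqref{eq:H} that approach the bounds of Sec.~\ref{sec:zeroT}. Let $\mathcal H$ be spanned by $\ket0$, $\ket1$ and $\ket2$. Set $\ket\phi=\ket0$ and $\ket\psi=\sqrt{Z_0}\ket0+\sqrt{1-Z_0}\ket1$, and let $\ket{\psi_\perp}$ be the unit vector orthogonal to $\ket\psi$ and $\ket2$. For positive $M$, $x$ and $y$, take
\begin{subequations}
\begin{align}
\hat H_\up&=M\ket{\psi_\perp}\bra{\psi_\perp}+x\ket2\bra2,\\
\hat H_\down&=M\ket1\bra1+y\ket2\bra2.
\end{align}
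\end{subequations}
The ground states are unique, with $\E_0=0$ and residue $Z_0$.

The driven problem splits into two blocks. As $M\to\infty$, the lowest energy in the block built on $\ket0$ and $\ket1$ tends to $-\lambda$, where $\lambda=(W-\delta)/2$. The block built on $\ket2$ is a free spin with levels $x$ and $\delta+y$. For $y=0$ and $x=\lambda(1/Z_0-1)$, we have $(x+\lambda)(\delta+\lambda)=\Omega_0^2/4$. Its lowest energy is then also $-\lambda$, and
\begin{align}
\frac{N_\up}{N_\down}=\frac{(W+\delta)^2}{\Omega_0^2}=Z_0\frac{W+\delta}{W-\delta}.
\end{align}
Reducing $x$ slightly makes this state the overall ground state for small $y$ and large $M$. The lower end of Eq.~\eqref{eq:main} is thus approached arbitrarily closely. Exchanging the two spin states gives the upper end.

For the zero crossing, take any $0<\delta<(1-Z_0)\Omega_0/2$ and set $x=\delta+y$. The second block then has $\Sz=0$ and energy $\delta+y-\Omega_0/2$. This lies below $-\lambda$ for small $y$, because $\delta+W<\Omega_0$. Hence the constant in Eq.~\eqref{eq:crossT0} is optimal as well.

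\section{Relative entropy and susceptibility}
\label{app:slope}

We first prove the estimate used for Eq.~\eqref{eq:bloch}, which is a qubit form of the refined Pinsker inequality~\cite{Ordentlich2005}. With $z=\beta W_0/2$, $t=\tanh z$ and $s=|\boldsymbol{\mathcal S}|$,
\begin{align}
D(R\|R_0)=\kappa(s)-\frac zt\,\boldsymbol{\mathcal S}\cdot\boldsymbol{\mathcal S}_0+\ln\cosh z,
\end{align}
where $\kappa(s)=\sum_{k\ge1}s^{2k}/[2k(2k-1)]$. This function is convex in $s^2$, and it satisfies $\kappa(t)=zt-\ln\cosh z$ and $\kappa'(t)=z$. It therefore obeys $\kappa(s)\ge\kappa(t)+z(s^2-t^2)/2t$, which gives
\begin{align}
D(R\|R_0)\ge\frac z{2t}\,|\boldsymbol{\mathcal S}-\boldsymbol{\mathcal S}_0|^2 .
\end{align}

For the susceptibility, we use a moment argument in the spirit of Falk and Bruch~\cite{Falk1969}. Let $\ket i$ now denote the eigenstates of $\hat H$, with thermal weights $p_i$ and energy differences $\omega_{ij}$. Static linear response gives
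\begin{align}\label{eq:chi}
\chi=\sum_{ij}w_{ij}\frac{\tanh(\beta\omega_{ij}/2)}{\omega_{ij}},
\end{align}
where $w_{ij}=p_i|\bra i\sigma_z-\Sz\ket j|^2$, and the fraction means $\beta/2$ when $\omega_{ij}=0$. Since $\sigma_z^2=1$ and $[\hat H,\sigma_z]=-i\Omega_0\sigma_y$, two moments are known exactly:
\begin{align}
\sum_{ij}w_{ij}=1-\Sz^2,\qquad\sum_{ij}w_{ij}\omega_{ij}^2=\Omega_0^2.
\end{align}
The kernel in Eq.~\eqref{eq:chi} is convex in $\omega^2$, because
\begin{align}
\frac{\tanh(\beta\omega/2)}\omega=4T\sum_{l\ge0}\frac1{\omega^2+(2l+1)^2\pi^2T^2}.
\end{align}
Jensen's inequality, with mean value $\omega^2=\Omega_0^2/(1-\Sz^2)$, then gives Eq.~\eqref{eq:slope}.

\section{Particle-hole pairs at weak drive}
\label{app:weak}

To derive Eq.~\eqref{eq:Eweak}, we work in the exact eigenbases of $\hat H_\up$ and $\hat H_\down$. The drive is then the only coupling, and its matrix elements are $\Omega_0/2$ times the overlaps between the two bases.

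The ground states $\ket\psi$ and $\ket\phi$ have overlap $\sqrt{Z_0}$. Diagonalizing the drive between them gives the energy $\E_0+(\delta-W)/2$ and the state
\begin{align}
\ket G=u\ket\up\ket\psi-v\ket\down\ket\phi .
\end{align}
In this state, the $\up$ and $\down$ levels lie $\Omega v/2u$ and $\Omega u/2v$ above the ground-state energy, and $2uv=\Omega/W$. States with excitation energy $\omega\gg W$ contribute by ordinary second-order perturbation theory, through the shift
\begin{align}\label{eq:hard}
-\frac{\Omega_0^2}4\int d\omega\,\frac{u^2I_{\rm ej}(\omega)+v^2I_{\rm inj}(\omega)}\omega .
\end{align}
States with $\omega\sim W$ must be treated separately.

Consider a single pair, in which a fermion is moved from ${\bf q}$ to ${\bf k}$. Let $K=|{\bf k}-{\bf q}|$, $\nu=\epsilon_{\bf k}-\epsilon_{\bf q}$ and $y=K^2/2m$. Including the impurity's recoil, the excitation energies in the two spin states are
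\begin{align}
\omega_\up=\nu+ry,\qquad\omega_\down=\nu+y.
\end{align}
At energies of order $W$, we have $K\sim\sqrt{mW}$, and hence $\nu\ll v_{\rm F}K\ll\ef$, with $v_{\rm F}=\kf/m$. The polaron therefore scatters with the static forward amplitude~\cite{Bruun2008}
\begin{align}
U=\frac{\partial\E_0}{\partial n}=-\frac{2\pi^2\N}{m\kf}.
\end{align}

In terms of free quasiparticle states, the eigenstates of $\hat H_\up$ to first order in $U$ are $\ket0-\sum_{\bf kq}(U/\omega_\up)\ket{\bf kq}$ and $\ket{\bf kq}+(U/\omega_\up)\ket0$. Each free quasiparticle state has overlap $\sqrt{Z_0}$ with its bare counterpart. Labeling the exact one-pair eigenstates by $\psi_{\bf kq}$ and $\phi_{\bf kq}$, we thus have
\begin{subequations}
\begin{align}
\langle\psi_{\bf kq}|\phi\rangle&=-\langle\phi_{\bf kq}|\psi\rangle=\sqrt{Z_0}\,U/\omega_\up,\\
\langle\psi_{\bf kq}|\phi_{\bf kq}\rangle&=\sqrt{Z_0}.
\end{align}
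\end{subequations}

The density of pairs at fixed momentum transfer is the structure factor of the ideal gas, $m^2\nu/4\pi^2K$. It follows that $U^2\sum_{\bf kq}\to(\N^2/4\ef)\int dy\int\nu\,d\nu$. Substituting $\nu=x\omega_\down$ and $y=(1-x)\omega_\down$, so that $\omega_\up=A\omega_\down$, gives
\begin{align}\label{eq:measure}
\sum_{\bf kq}\frac{U^2}{\omega_\up^2}\to\frac{\N^2}{4\ef}\int d\omega_\down\int_0^1\frac{x\,dx}{A^2}.
\end{align}
Inserting $Z_0\delta(\omega-\omega_\down)$ for ejection, or $Z_0\delta(\omega-\omega_\up)$ for injection, yields Eq.~\eqref{eq:plateau}.

The drive couples $\ket G$ to the two states $\ket\up\ket{\psi_{\bf kq}}$ and $\ket\down\ket{\phi_{\bf kq}}$, with amplitudes $-(\Omega U/2\omega_\up)(v,u)$. Measured from the energy of $\ket G$, the Hamiltonian of these two states is
\begin{align}
\mathcal M=\begin{pmatrix}\omega_\up+\Omega v/2u&\Omega/2\\ \Omega/2&\omega_\down+\Omega u/2v\end{pmatrix}.
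\end{align}
Its determinant is $\omega_\up\omega_\down+W(u^2\omega_\up+v^2\omega_\down)$, and
\begin{align}
(v,u)\,\mathcal M^{-1}\begin{pmatrix}v\\u\end{pmatrix}=\frac{u^2\omega_\up+v^2\omega_\down}{\det\mathcal M}=\frac1{W+\omega_\down/B}.
\end{align}
The low-energy pairs therefore shift the energy by
\begin{align}\label{eq:soft}
-\frac{\Omega^2}4\sum_{\bf kq}\frac{U^2}{\omega_\up^2}\,\frac1{W+\omega_\down/B},
\end{align}
which joins Eq.~\eqref{eq:hard} when $\omega_\down\gg W$.

To combine the two ranges, we add and subtract $u^2/(W+\omega_\down)+v^2/(W+\omega_\up)$ in Eq.~\eqref{eq:soft}. The added terms, together with Eq.~\eqref{eq:hard}, form the integrals in Eq.~\eqref{eq:scale} at $\eta=W$. These give the two logarithms in Eq.~\eqref{eq:Eweak}. The remainder converges at low energy:
\begin{align}
&\int_0^\infty d\omega_\down\left[\frac1{W+\omega_\down/B}-\frac{u^2}{W+\omega_\down}-\frac{v^2}{W+A\omega_\down}\right]\nonumber\\
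&\qquad=-B\ln B-v^2\frac{\ln A}A.
\end{align}
With Eq.~\eqref{eq:measure}, this produces the function $\varphi$ in Eq.~\eqref{eq:phi}.

Finally, we estimate the terms left out. An additional low-energy pair brings a phase-space factor $\N^2W^3/\ef$ and two more energy denominators. Rescattering a particle or a hole brings a factor $|U|mW^2/v_{\rm F}\sim|\N|W^2/\ef$ and one more denominator. Both processes are thus suppressed by $W/\ef$, up to logarithms. The momentum dependence of $U$ and of the overlaps gives relative corrections of at most $K/\kf\sim\sqrt{W/\ef}$. All of these contribute $o(\Omega^2)$ to the energy, for any value of $\N$.

\end{document}
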